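\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Est}{\mathrm{Est}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Best}{B_{\mathrm{est}}}
\newcommand{\Bind}{B_{\mathrm{ind}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Space Bounds for Itemset Frequency Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An itemset frequency sketch summarizes a database with $d$ binary attributes so that, for each set of $k$ attributes, one can estimate to within $\pm\eps$ the fraction of rows containing it, or test that fraction against a threshold $\eps$. Liberty, Mitzenmacher, Thaler and Ullman showed that in a restricted range of parameters, sampling rows is optimal up to constant or iterated-logarithmic factors. We determine the optimal sketch size, including its dependence on the failure probability, up to a constant factor. For threshold queries we do so for all $k\le d/2$ and all accuracies. For estimation we do so for every fixed $k$ at all accuracies, and for all $k\le d/2$ when $1/\eps$ is polynomial in $d$. This removes the iterated logarithm and identifies where sampling ceases to be optimal. We also show that our formula for estimation does not extend, with an absolute constant, to all $k$ and $\eps$.
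\end{abstract}

\section{Introduction}
Let $\D\in(\bits^d)^n$ be a database with $n$ rows and $d$ attributes. The \emph{frequency} $f_T$ of an itemset $T\subseteq[d]$ is the fraction of rows that have a 1 in every column of $T$. We ask how many bits must be kept in order to answer questions about the frequencies of the $N=\binom dk$ itemsets of size $k$. An \emph{estimator} sketch approximates $f_T$ to within $\pm\eps$. An \emph{indicator} sketch distinguishes $f_T>\eps$ from $f_T<\eps/2$.

A random sample of rows answers all $N$ queries with $O(\eps^{-2}d\log N)$ bits in the first case and $O(\eps^{-1}d\log N)$ bits in the second. Liberty, Mitzenmacher, Thaler and Ullman \cite{LMTU} proved that estimators need
\begin{equation}\label{eq:old}
\Omega\left(\frac{kd\log(d/k)}{\eps^2\log_{(q)}(1/\eps)}\right)
\end{equation}
bits, where $\log_{(q)}$ is the logarithm iterated any constant number of times. Their theorem assumes $k\ge c+1$ and $\eps^{-2}\le d^{c-1}/\log_{(q)}(\eps^{-2})$ for a constant integer $c\ge2$.

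We remove the iterated logarithm and go on to the remaining accuracies. For every fixed $k\ge2$ and large $n$, the optimal size of an estimator sketch is
\[
\Theta\Big(\frac d{\eps^2}\log\big(2+\eps^2d^{k-1}\big)\Big)\ \text{ if }\eps^2d^{k-1}\ge1,
\qquad
\Theta\Big(d^k\log\big(1+\tfrac1{\eps^{2}d^{k-1}}\big)\Big)\ \text{ otherwise.}
\]
With $N/d$ in place of $d^{k-1}$, the same formula holds for all $k\le d/2$ as long as $1/\eps\le d^{O(1)}$. For indicator sketches no such restriction is needed. Their optimal size is
\[
\Theta\Big(\min\Big\{N,\ \frac{d\lambda}{\eps}\min\Big\{1,\frac\lambda k\Big\}\Big\}\Big),
\qquad \lambda=\log\Big(2+\frac{\eps Nk}{d}\Big),
\]
with absolute constants. We prove corresponding results for sketches that answer each single query with probability $1-\delta$. The formal statements are Theorems \ref{thm:upper}, \ref{thm:poly}, \ref{thm:ind} and \ref{thm:est}.

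\subsection{Motivation}
Itemset frequencies underlie frequent pattern mining and the release of marginal tables. There are two obvious ways to summarize them: keep some rows, or keep the answers. The first is attractive at low accuracy and the second at high accuracy, and one would like to know how they meet. Earlier lower bounds for estimators stop at $\eps^{-2}\approx d^{k-2}$, where a sample is still about $d$ times smaller than the table of answers. Our results show that between the two regimes it is best to keep a smaller sample together with a list of its mistakes.

\subsection{Other Prior Work}
Besides \eqref{eq:old}, which is their Theorem 16, the authors of \cite{LMTU} prove a bound of $\Omega(d/(\eps^2\log_{(q)}(1/\eps)))$ for single queries in the same range. A footnote, credited to a reviewer, explains that a result of Van Gucht, Williams, Woodruff and Zhang \cite{VWWZ} removes the iterated logarithm when $\eps>d^{-1/2}$. These are the strongest bounds we know of. In particular, the bound for $\eps>d^{-1/2}$ is the one used in the recent work of Chierichetti et al.\ \cite{CGK}, who also give a short proof of $\Omega(d^2)$ for constant $\eps$ and itemsets of unrestricted size.

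For indicator sketches, \cite{LMTU} proves $\Omega(kd\log(d/k)/\eps)$ when $k\ge3$ and $1/\eps=O\big(\binom{d/3}{\lfloor (k-1)/2\rfloor}\big)$. For single queries it proves $\Omega(d/\eps)$ when $1/\eps\le\binom{d/2}{k-1}$.

\paragraph{Related work by Price and by Alon and Klartag.}
Price \cite{Price} proved an indicator bound of $\Omega(\eps^{-1}d\log(\eps d))$ for $k=2$. He left open the regime $\eps=d^{-1+o(1)}$, and whether sampling stays optimal down to $\eps=d^{-(k-1-\alpha)}$ for larger $k$. We show that his bound is tight, and we answer the second question affirmatively. Alon and Klartag \cite{AK} proved that sketching the inner products of $d$ unit vectors takes $\Omega(\eps^{-2}d\log(2+\eps^2d))$ bits when $\eps\ge2/\sqrt d$. For $k=2$ and such $\eps$, our estimator lower bound is the Boolean counterpart of theirs.

\subsection{Notation and Problem Statements}
Logarithms are to base 2, and $\ent$ denotes Shannon entropy. We identify a row with the set of its 1s. Throughout, $2\le k\le d/2$, and $d$ and $1/\eps$ exceed a suitable absolute constant. Asymptotic notation hides only absolute constants unless a subscript indicates otherwise. We do not optimize constants or running times.

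\begin{definition}[Sketches \cite{LMTU}]
A sketch of size $s$ consists of a randomized map $\mathcal S$ from databases to $\bits^s$ and a deterministic query procedure $\mathcal Q$. For an estimator, the answer $\mathcal Q(\mathcal S(\D),T)$ is \emph{correct} if it is within $\eps$ of $f_T$. For an indicator, it is correct if it equals 1 when $f_T>\eps$ and 0 when $f_T<\eps/2$.

In a \emph{For-Each} sketch with failure probability $\delta$, the answer is correct with probability at least $1-\delta$ for each $\D$ and each $k$-itemset $T$. In a \emph{For-All} sketch, for each $\D$, all $N$ answers are simultaneously correct with some prescribed positive probability.
\end{definition}

A For-All sketch can be made deterministic by fixing a good summary for each database. It is therefore the same thing as a For-Each sketch with $\delta=0$. For $0\le\delta\le1/3$, let $\Est_\delta$ and $\Ind_\delta$ be the smallest sizes of estimator and indicator sketches for given $n,d,k,\eps$. We read $1/0$ as $\infty$.

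Our bounds use the following quantities. For estimators,
\[
\rho=\frac{\eps^2N}{d},\qquad L=\log\big(2+\min\{\rho,1/\delta\}\big),\qquad
\Best=\begin{cases}dL/\eps^2&\text{if }\rho\ge1,\\ N\log(1+1/\rho)&\text{if }\rho<1.\end{cases}
\]
In both cases,
\begin{equation}\label{eq:best}
\Best=O(dL/\eps^2)\qquad\text{and}\qquad \Best=O\big(N\log(2+1/\rho)\big).
\end{equation}
For indicators,
\[
\lambda=\log\Big(2+\frac{\eps Nk}d\Big),\quad \Lambda=\min\Big\{\lambda,\log\frac1\delta\Big\},\quad
W=\frac dk\min\{k,\lambda\},\quad \Bind=\min\Big\{N,\frac{W\Lambda}\eps\Big\}.
\]
Finally, let $r$ be the least integer $j\ge1$ such that $j=k$ or $\binom dj\ge1/\eps$. Thus $r$ is bounded if $k$ is bounded, and also if $1/\eps\le d^{O(1)}$. By minimality, $\binom d{r-1}<1/\eps$.

\subsection{Techniques}
As in \cite{LMTU}, our lower bounds hide random data in \emph{payload} columns and use the other columns to address groups of rows. We also reuse their device, inspired by \cite{BUV}, of selecting an arbitrary subset of $v$ rows with a single itemset.

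The iterated logarithm in \eqref{eq:old} comes from Rudelson's analysis of row products of random matrices \cite{Rud}, through the reconstruction attacks of \cite{KRSU,De}. We use a Hadamard matrix instead, as Dwork and Yekhanin did for subset-sum queries \cite{DY}. Its entries factor over blocks of coordinates, so they can be read off from a few itemsets. A Hadamard matrix does not permit reconstruction of every input from answers that are accurate only on average. We show that it still reveals a constant fraction of the entropy, which is all that a space bound needs. To reach the whole range of $\eps$, we let a single item serve for both addressing and selection.

The main new ingredient in the upper bounds is a count of the $k$-uniform hypergraphs that are unions of $m$ cliques. Its proof combines a scan in the spirit of Kleitman and Winston \cite{KW} with Shearer's entropy inequality \cite{CGFS}.

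\section{Upper Bounds}
\begin{theorem}\label{thm:upper}
For every $n$ and $0\le\delta\le1/3$, \ (a) $\Est_\delta=O(\Best)$ and (b) $\Ind_\delta=O(\Bind)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}(a)]
If $\rho\ge1/\delta$, a sample of $\lceil\eps^{-2}\ln(2/\delta)\rceil$ rows suffices by Hoeffding's inequality. For the other cases we give a For-All sketch.

Sample $m$ rows with replacement, and let $\hat f_T$ be the frequency of $T$ in the sample. Let $K_T$ be $(f_T-\hat f_T)/\eps$ rounded toward zero. We store the sample and the vector $K$, and answer $\hat f_T+\eps K_T$, which is always correct. Fix a sample for which $\|K\|_1$ is at most its expectation. Writing an integer vector as a difference of two nonnegative vectors shows that the number of $K\in\mathbb Z^N$ with $\|K\|_1\le M$ is at most
\[
\binom{2N+\lfloor M\rfloor}{2N}\le\min\Big\{\big(e(1+2N/M)\big)^M,\ \big(e(1+M/(2N))\big)^{2N}\Big\}.
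\]
If $\rho\ge1$, take $m=\lceil\eps^{-2}\ln(2+\rho)\rceil$. Hoeffding's inequality gives $\E|K_T|\le\sum_{j\ge1}2(2+\rho)^{-2j^2}\le4/\rho^2$. Storing $K$ then costs $O(N\rho^{-2}\log(2+\rho))=O(N/\rho)=O(d/\eps^2)$ bits, and the sample costs $O(\Best)$ bits.

If $\rho<1$, take $m=\lceil N/d\rceil$. The sample costs $O(N)$ bits. Since $\E|K_T|\le1/(\eps\sqrt m)\le\rho^{-1/2}$, the vector $K$ costs $O(N\log(1+1/\rho))$ bits.
\end{proof}

For indicators, we do not need the sampled rows themselves, only the family of itemsets that they contain. The next lemma, proved in Appendix \ref{app:count}, says that this family can be much cheaper to describe.

\begin{lemma}\label{lem:count}
Let $m\ge1$. The families of the form $\binom{x_1}k\cup\dots\cup\binom{x_m}k$, with $x_1,\dots,x_m\subseteq[d]$, number at most
\[
\exp\Big(O\Big(\frac{md}k\log\Big(2+\frac{Nk}{md}\Big)\Big)\Big).
\]
\end{lemma}

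\begin{proof}[Proof of Theorem \ref{thm:upper}(b)]
Storing every answer takes $N$ bits. For the other bound, sample $m=\lceil1/\eps\rceil$ rows and let $F$ be the family of $k$-itemsets contained in at least one of them. By Lemma \ref{lem:count}, or by listing the rows, $F$ can be stored in $O(W/\eps)$ bits.

If $f_T>\eps$ then $\Pr[T\in F]\ge1-1/e>0.63$. If $f_T<\eps/2$ then $\Pr[T\in F]\le m\eps/2\le0.55$. Store $t$ independent copies of $F$, and answer 1 when $T$ lies in at least $0.59t$ of them. Each answer is wrong with probability $2^{-\Omega(t)}$. This proves the claim when $\log(1/\delta)\le\lambda$.

Otherwise, choose $t=O(\lambda)$ so that the error probability is at most $4^{-\lambda}$, and fix an outcome with at most $4^{-\lambda}N$ wrong answers. Storing the set of wrong answers costs a further $O(\lambda4^{-\lambda}N)=O(2^{-\lambda}N)=O(d/(k\eps))=O(W/\eps)$ bits.
\end{proof}

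When $k$ is large and $\eps$ is very small, estimators can be smaller still. We use polynomial approximation, as Thaler, Ullman and Vadhan did for private release of marginals \cite{TUV}, and we sample only to estimate the approximation error.

\begin{theorem}\label{thm:poly}
For every $n$, \ $\Est_0=O\big(2^{-\Omega(r^2/k)}\,\eps^{-2}d\log N\big)$.
\end{theorem}

\begin{proof}
For $2^{-k}\le\eta\le1/3$, the AND of $k$ bits is approximated to within $\eta$ at every point of $\bits^k$ by a real polynomial of degree $O(\sqrt{k\log(1/\eta)})$ \cite{BCWZ}. Put $t=r-1$. It follows that there is a polynomial $p$ of degree at most $t$ with error at most some $\eta\le1$ satisfying $\eta=O(2^{-\Omega(t^2/k)})$. (For small $t$, take $p=0$.) Since $|p|\le2$ on the cube, $p$ is a combination of parities of at most $t$ bits, with coefficients of magnitude at most 2.

We have $2^t\le\binom dt<1/\eps$. So the number $R$ of subsets of $[d]$ of size at most $t$ is at most $r/\eps=O(\eps^{-1}\log(1/\eps))$. For each such subset, store the average over all rows of its $\pm1$-valued parity, to precision $\eps/(4R)$. This takes $O(\eps^{-3/2})$ bits. For every $T$, it determines the average of $p(x|_T)$ over the rows $x$ to within $\eps/2$.

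The residual $\mathbf 1[T\subseteq x]-p(x|_T)$ lies in $[-\eta,\eta]$. By Hoeffding's inequality and a union bound, some sample of $O(1+\eta^2\eps^{-2}\log N)$ rows gives its average to within $\eps/2$ for all $T$. The total size is $O(d\eps^{-3/2}+\eta^2\eps^{-2}d\log N)$. The theorem follows because $\eps^{1/2}\le2^{-t/2}\le2^{-t^2/(2k)}$.
\end{proof}

\section{Lower Bounds}
The upper bounds above do not grow with $n$, while $nd$ bits always suffice. As in \cite{LMTU}, the lower bounds therefore assume that $n$ is large enough. We require only as many rows as the algorithms of Theorem \ref{thm:upper} sample when their bounds are below $N$.

\subsection{Overview of the Lower Bounds}
\paragraph{Resolving the complexity of indicator sketches.}
\begin{theorem}\label{thm:ind}
For $0\le\delta\le1/3$ and $n\ge\Lambda/\eps$, we have $\Ind_\delta=\Omega(\Bind)$. Hence $\Ind_\delta=\Theta(\Bind)$.
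\end{theorem}

In particular, for any constant $\gamma>0$, sampling is an optimal For-All indicator sketch whenever $1/\eps\le\binom{d-1}{k-1}^{1-\gamma}$, since then $\lambda=\Omega_\gamma(\log N)=\Omega_\gamma(k)$.

\paragraph{Resolving the complexity of estimator sketches for bounded $r$.}
\begin{theorem}\label{thm:est}
For $0\le\delta\le1/3$ and $n\ge L/\eps^2$, we have $\Est_\delta\ge2^{-O(r)}\Best$.
\end{theorem}

\begin{corollary}\label{cor:est}
Let $a$ be a constant, and suppose that $k\le a$ or $1/\eps\le d^a$. For $0\le\delta\le1/3$ and $n\ge L/\eps^2$, we have $\Est_\delta=\Theta_a(\Best)$. In particular,
\[
\Est_{1/3}=\Theta_a\big(d/\eps^2\big)\ \text{ if }\eps^{-2}\le N/d,\qquad
\Est_0=\Theta_{a,\gamma}\big(kd\log(d/k)/\eps^2\big)\ \text{ if }\eps^{-2}\le(N/d)^{1-\gamma},\ \gamma>0.
\]
\end{corollary}

The corollary follows from Theorems \ref{thm:upper} and \ref{thm:est} because $r=O_a(1)$. For $k\le d/2$, it contains both estimator bounds of \cite{LMTU} with the iterated logarithm deleted.

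\paragraph{The dependence on $r$ is necessary.}
One might hope that $\Est_0=\Theta(\Best)$ for all $k$ and $\eps$. This is false. Take $\delta=0$ and $\eps=N^{-1/8}$, so that $\Best=\Theta(\eps^{-2}d\log N)$. Either $r=k$ or $(ed/r)^r\ge(d/k)^{k/8}$, and in both cases $r=\Theta(k)$. Theorems \ref{thm:poly} and \ref{thm:est} now give $\Est_0=2^{-\Theta(r)}\Best$ for large $k$. So the factor $2^{-O(r)}$ in Theorem \ref{thm:est} cannot be replaced by $2^{-o(r)}$. For unbounded $r$ a gap remains between our bounds, which we discuss in Section \ref{sec:am}.

\medskip
Both lower bound proofs use two standard reductions.

\begin{fact}\label{fact}
(i) For $\delta\le1/3$ and odd $t$, the median answer of $t$ independent copies of a sketch is wrong with probability at most $(4\delta(1-\delta))^{t/2}\le\delta^{t/20}$.

(ii) A database with $n_0\le n$ rows can be extended to $n$ rows so that the frequencies of all nonempty itemsets are multiplied by a known factor $\theta\in[1/2,1]$. (Repeat every row $\lfloor n/n_0\rfloor$ times and add all-zero rows.)
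\end{fact}

\subsection{Lower Bound Proof for Itemset-Frequency-Indicator Sketches}
\begin{proof}[Proof of Theorem \ref{thm:ind}]
Put $q=\lfloor d/k\rfloor\ge2$ and $\mu=\max\{1,\lfloor\lambda/16\rfloor\}$, and let
\[
t=\min\big\{\mu,\max\{1,\lfloor k/8\rfloor\}\big\},\qquad b=\min\big\{\lfloor\log q\rfloor,\lfloor\mu/t\rfloor\big\}.
\]
Then $t,b\ge1$, $tb\le\mu$ and $tq=\Omega(W)$. Since $\lambda=O(k\log(d/k))$, we also have $tb=\Omega(\lambda)$. Let $v=\min\{tb,\lfloor\Lambda\rfloor\}$, so that $v=\Omega(\Lambda)$.

\paragraph{Addresses.}
Set aside $tq$ payload columns and $t$ \emph{groups} of $q$ columns each. Inside each group, form $\lfloor q/2^b\rfloor$ disjoint \emph{cells} of $2^b$ columns. Call the remaining $d'=d-2tq$ columns \emph{plain}, and let $z=k-1-t$. An \emph{address} consists of one cell from each group together with a set of $z$ plain columns.

We count the addresses. As $t\le k/2$,
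\[
\binom d{k-1}\Big/\binom dz\le\Big(\frac d{k-t}\Big)^t\le(3q)^t.
\]
If $z\ge1$ then $k\ge3$, and we claim that $d'-z\ge d/4$. For $k\ge8$ this holds because $d'\ge3d/4$ and $z\le d/2$. For $3\le k\le7$ it holds because $d'\ge d/3$ and $z\le5$. Consequently $\binom dz/\binom{d'}z\le(1+8tq/d)^z\le e^{8t}$, and this also holds for $z=0$. The number $M$ of addresses therefore satisfies
\[
M\ge\Big(\frac q{2^{b+1}}\Big)^t(3e^8q)^{-t}\binom d{k-1}\ge2^{-16tb}\,\frac{Nk}d\ge2^{-16-\lambda}\,\frac{Nk}d\ge2^{-18}\min\Big\{\frac{Nk}d,\frac1\eps\Big\}.
\]
We use $m=\min\{M,\lfloor1/(200\eps)\rfloor\}$ of them.

\paragraph{Definition of $\D$.}
Partition $[v]$ into parts $V_1,\dots,V_t$ of size at most $b$, some possibly empty. In each cell of group $a$, label distinct columns by the strings $\sigma\in\bits^{V_a}$. There is a row $(g,i)$ for each of the $m$ addresses $g$ and each $i\in[v]$. Its entries are as follows.
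\begin{itemize}
\item It has 1s in the plain columns of $g$.
\item In the cell of $g$ in group $a$, it has a 1 in column $\sigma$ if $i\notin V_a$ or $\sigma_i=1$.
\item In payload column $j$, it has an independent uniform bit $y_{g,j}(i)$.
\end{itemize}
All other entries are 0. There are $mv\le n$ rows, and we extend to $n$ rows by Fact \ref{fact}(ii).

For $s\in\bits^v$, let $T(g,s,j)$ consist of the plain columns of $g$, the column $s|_{V_a}$ of the $a$th cell of $g$ for each $a$, and payload column $j$. This is a $k$-itemset. Row $(g',i)$ contains it exactly when $g'=g$, $s_i=1$ and $y_{g,j}(i)=1$. Hence
\[
f_{T(g,s,j)}=\theta\,\ip s{y_{g,j}}/(mv).
\]
A correct answer is therefore 0 if $\ip s{y_{g,j}}=0$, and 1 if $\ip s{y_{g,j}}>v/100$.

\paragraph{Reconstructing the payload.}
Since $v\le\log(1/\delta)$, Fact \ref{fact}(i) lets us reduce the failure probability to $2^{-v}/50$ with $O(1)$ copies of the sketch. For each $(g,j)$, output any $y'\in\bits^v$ for which the $2^v$ answers to the queries $T(g,s,j)$ would all be correct. If there is none, output an arbitrary vector.

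With probability at least $49/50$, these answers are correct for the true $y=y_{g,j}$. In that event, take $s$ to be the indicator of $\{i:y_i=1,\ y'_i=0\}$. The answer to this query is 0 because $\ip s{y'}=0$, so the set has size at most $v/100$. By symmetry, $y$ and $y'$ differ in at most $v/50$ places.

The expected fraction of wrongly decoded payload bits is thus at most $1/25$. By Fano's inequality for each bit and concavity of the binary entropy function, the copies together have at least $\frac34\,mv\,tq$ bits. So $\Ind_\delta=\Omega(\min\{Nk/d,1/\eps\}\,W\Lambda)$. As $W\Lambda\ge d/k$, this is $\Omega(\Bind)$.
\end{proof}

\section{Lower Bound Proofs for Itemset-Frequency-Estimator Sketches}
\subsection{Informal Overview of the Proof}
Rows will have types $(w,i)\in\bits^\ell\times[v]$. A query specifies a string $(u,s)\in\bits^\ell\times\bits^v$ and a payload column. It asks for the sum of the payload over the types with $s_i=1$, signed by $(-1)^{\ip uw}$. One item can specify about $\log(d/k)$ bits of $(u,s)$, so we can afford $\ell+v\approx\log(N/d)$.

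A typical signed average over $2^\ell$ types has size $2^{-\ell/2}$, so the sketch resolves it if $2^\ell\approx\eps^{-2}$. This leaves $v\approx\log\rho$ bits for $s$, and the payload holds about $2^\ell vd\approx\eps^{-2}d\log\rho$ bits. When $\rho<1$ we run out of query bits first. We then spend the spare accuracy on storing a large integer for each type and payload column. Producing the signs costs a factor of 2 in accuracy for each item that carries bits of $u$, and this is the source of the factor $2^{-O(r)}$.

\subsection{Proof Details}
We first show that rough estimates of an orthogonal transform carry much of the entropy of its input. Put $Q_0=2^{52}$.

\begin{lemma}\label{lem:decode}
Let $A$ be an $M\times M$ orthogonal matrix, let $Y$ be uniform on $\{0,\dots,Q-1\}^M$ with $Q\ge Q_0$, and let $Z=AY$. Let $S$ be a finitely valued random variable that determines estimates $\hat Z_1,\dots,\hat Z_M$. Suppose that there are events $G_1,\dots,G_M$, each of probability at least $3/4$, with
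\[
\sum_{a=1}^M\E\big[\mathbf 1_{G_a}\,|Z_a-\hat Z_a|\big]\le M.
\]
Then $\ent(S)\ge\frac14M\log Q$.
\end{lemma}

\begin{proof}
Since $\sum_{j\in\mathbb Z}(1+|j|)^{-2}<4$, Gibbs' inequality shows that every integer random variable $X$ satisfies
\begin{equation}\label{eq:gibbs}
\ent(X)\le2+2\,\E\log(1+|X|).
\end{equation}
Let $Z^*_a$ equal $\hat Z_a$ on $G_a$ and $\E Z_a$ off $G_a$. Let $K_a$ be $Z_a-Z_a^*$ rounded toward zero. Pointwise,
\[
\log(1+|K_a|)\le\log\big(1+\mathbf 1_{G_a}|Z_a-\hat Z_a|\big)+(1-\mathbf 1_{G_a})\log Q+\log\big(1+|Z_a-\E Z_a|/Q\big).
\]
The variance of $Z_a$ is at most $Q^2$, because the rows of $A$ are unit vectors. Take expectations, average over $a$, and apply Jensen's inequality. The right side becomes at most $2+\frac14\log Q$. So \eqref{eq:gibbs} gives $\ent(K)\le M(6+\frac12\log Q)$.

Together, $S$, $K$ and the $M$ bits $\mathbf 1_{G_a}$ determine $\tilde Y=A^{\top}(Z^*+K)$. By orthogonality, $\|Y-\tilde Y\|_2=\|Z-Z^*-K\|_2\le\sqrt M$. The integer vector $K'=Y-\lfloor\tilde Y\rfloor$ therefore has $\|K'\|_1\le2M$. By \eqref{eq:gibbs} and Jensen's inequality, $\ent(K')\le M(2+2\log3)\le6M$. Adding $K'$ to the data above determines $Y$, so
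\[
M\log Q\le\ent(S)+M+M\big(6+\tfrac12\log Q\big)+6M.
\]
The lemma follows because $13\le\frac14\log Q$.
\end{proof}

Call a triple of integers $(\ell,v,h)$, with $\ell,h\ge0$ and $v\ge1$, \emph{feasible} if the $\ell+v$ positions of a string $(u,s)\in\bits^\ell\times\bits^v$ can be partitioned into at most $k-1$ blocks such that
\begin{itemize}
\item the block sizes $b_1,b_2,\dots$ satisfy $\sum_a2^{b_a+1}\le d/4$, and
\item at most $h$ blocks contain a position of $u$.
\end{itemize}
Decreasing $\ell$ or $v$ preserves feasibility.

\begin{lemma}\label{lem:embed}
Let $(\ell,v,h)$ be feasible with $v\le L$, and let $Q\ge Q_0$ be an integer with
\begin{equation}\label{eq:acc}
2^{h+3}\,\eps\,2^{\ell/2}\,Q\le1.
\end{equation}
Then for $n\ge L/\eps^2$ we have $\Est_\delta=\Omega\big(2^\ell vd\log Q/(h+1)\big)$.
\end{lemma}

\begin{proof}
\textbf{Definition of $\D$.}
Put $m=2^\ell$. There are $Q$ rows of each type $(w,i)\in\bits^\ell\times[v]$. By \eqref{eq:acc}, this makes $mvQ\le L/\eps^2\le n$ rows. There are $\lfloor d/4\rfloor$ payload columns. In payload column $j$, the first $Y_{w,i,j}$ rows of type $(w,i)$ have a 1 and the others have a 0. The numbers $Y_{w,i,j}$ are independent and uniform on $\{0,\dots,Q-1\}$.

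Write $u^a,s^a,w^a$ for the restrictions of $u,s,w$ to block $a$. There is an address column $(a,u^a,s^a,c_a)$ for each block $a$, each assignment $(u^a,s^a)$ to its positions, and each bit $c_a$. A row of type $(w,i)$ has a 1 in this column exactly when
\[
\ip{u^a}{w^a}\equiv c_a\pmod2\qquad\text{and}\qquad s^a\text{ does not assign 0 to position $i$ of $s$}.
\]
By feasibility there are at most $d/4$ address columns. The remaining columns, at least $d/2\ge k$ of them, are all 1s. We extend to $n$ rows by Fact \ref{fact}(ii).

\medskip\noindent\textbf{The queries.}
Let $\mathcal C$ be the set of vectors $c$, with one bit per block, that vanish on the blocks containing no position of $u$. Then $|\mathcal C|\le2^h$. Let $T(u,s,c,j)$ consist of the column $(a,u^a,s^a,c_a)$ for every block $a$, payload column $j$, and enough all-1 columns to make $k$ items.

A row of type $(w,i)$ with $s_i=0$ contains none of these itemsets. If $s_i=1$, the row contains the address part of $T(u,s,c,j)$ for exactly one $c\in\mathcal C$, and this $c$ has $\sum_ac_a\equiv\ip uw\pmod 2$. Define
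\[
Z_{u,i,j}=\frac1{\sqrt m}\sum_w(-1)^{\ip uw}\,Y_{w,i,j},\qquad z_{u,j}=(Z_{u,1,j},\dots,Z_{u,v,j}).
\]
The map $Y\mapsto Z$ is orthogonal, and
\begin{equation}\label{eq:query}
\sum_{c\in\mathcal C}(-1)^{\sum_ac_a}f_{T(u,s,c,j)}=\frac{\theta}{\sqrt m\,vQ}\,\ip s{z_{u,j}}.
\end{equation}

\noindent\textbf{Estimating $Z$.}
We have $v\le L\le2\log(1/\delta)$. By Fact \ref{fact}(i), a collection $S$ of $O(h+1)$ copies of the sketch answers each query with failure probability at most $2^{-v-h-2}$. Let $G_{u,j}$ be the event that $T(u,s,c,j)$ is answered correctly for all $s$ and $c$. Then $\Pr[G_{u,j}]\ge3/4$.

On this event, \eqref{eq:query} and \eqref{eq:acc} yield an estimate of each $\ip s{z_{u,j}}$ with error at most $2^{h+1}\eps\sqrt m\,vQ\le v/4$. Let $\hat z_{u,j}\in\mathbb R^v$ be any vector that agrees with all $2^v$ estimates to within $v/4$, or 0 if there is none. On $G_{u,j}$ such a vector exists, and $|\ip s{z_{u,j}-\hat z_{u,j}}|\le v/2$ for every $s$. Taking $s$ to be the indicator of the positive coordinates of the difference, and then of the negative ones, gives $\|z_{u,j}-\hat z_{u,j}\|_1\le v$.

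Lemma \ref{lem:decode} now applies with $M=mv\lfloor d/4\rfloor$, using the event $G_{u,j}$ for each coordinate $(u,i,j)$. So $S$ has $\Omega(mvd\log Q)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
It remains to choose the parameters in Lemma \ref{lem:embed}. Put $C_0=2^{128}$.

\paragraph{The case $r>d/C_0$.}
Here $N\le2^d=2^{O(r)}$. Since $1/\rho\le\eps^{-2}$, \eqref{eq:best} gives $\Best\le2^{O(r)}\log(1/\eps)$. Lemma \ref{lem:embed} with $\ell=h=0$, $v=1$ and $Q=\lfloor1/(8\eps)\rfloor$ gives $\Est_\delta=\Omega(\log(1/\eps))$, as required.

\medskip
From now on, assume $r\le d/C_0$. Then $1/\eps>\binom d{r-1}\ge C_0^{r-1}$, so $2^{64r}\le2^{64}\eps^{-1/2}$. For any $h\le64r$, inequality \eqref{eq:acc} therefore holds with $\ell=0$ and $Q=Q_0$, because $\eps$ is small. Given such an $h$, let $\ell^*\ge0$ be the largest $\ell$ for which \eqref{eq:acc} holds with $Q=Q_0$. Then
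\[
2^{-O(r)}\eps^{-2}\le2^{\ell^*}\le\eps^{-2}.
\]

\paragraph{The case $k\ge64r$.}
Since $r<k$, we have $1/\eps\le\binom dr\le(ed/r)^r$. For $u$, use $h=4r$ blocks of size $\lfloor\log(d/(64r))\rfloor\ge\frac12\log(ed/r)$. They provide at least $2\log(1/\eps)\ge\ell^*$ positions. For $s$, use $\lfloor k/64\rfloor$ further blocks of size $\lfloor\log(4d/k)\rfloor$. They provide $\Omega(k\log(d/k))=\Omega(L)$ positions.

There are at most $k-1$ blocks in all, and each of the two kinds contributes at most $d/8$ to $\sum_a2^{b_a+1}$. So $(\ell^*,v,h)$ is feasible for some $v\le L$ with $v=\Omega(L)$. Lemma \ref{lem:embed} with $Q=Q_0$ gives $\Est_\delta\ge2^{-O(r)}dL/\eps^2$, and \eqref{eq:best} finishes this case.

\paragraph{The case $k<64r$.}
We may now lose factors of $2^{O(k)}$. Use $h=k-1$ blocks of size $\lfloor\log(d/(8k))\rfloor\ge1$, and let $B$ be their total size. Every $(\ell,v,h)$ with $\ell+v\le B$ is feasible. From $(d/k)^k\le N\le(ed/k)^k$ we get $|B-\log(N/d)|=O(k)$.

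If $\ell^*<B$, take $\ell=\ell^*$, $v=\min\{B-\ell^*,\lfloor L\rfloor\}$ and $Q=Q_0$. Since $\rho\le2^{B-\ell^*+O(k)}$, we have $L\le B-\ell^*+O(k)$, and so $v=\Omega(L/k)$. Lemma \ref{lem:embed} again gives $\Est_\delta\ge2^{-O(r)}dL/\eps^2$.

If $\ell^*\ge B$, take $\ell=B-1$ and $v=1$, and let $Q\ge Q_0$ be the largest integer satisfying \eqref{eq:acc}. Then $1/\rho\le2^{O(k)}Q^2$, so \eqref{eq:best} gives $\Best=O(kN\log Q)$. Lemma \ref{lem:embed} gives $\Est_\delta\ge2^{-O(k)}N\log Q$.
\end{proof}

\subsection{The Case of Unbounded $r$}\label{sec:am}
When $\rho\ge N^{\Omega(1)}$, we have shown that sampling is an optimal For-All estimator if $r=O(1)$, and that it is not if $r/\sqrt k\to\infty$. We do not determine the threshold. The next proposition shows that moving the second condition down to $r\to\infty$ would have a strong consequence in communication complexity.

An \emph{Arthur--Merlin protocol of cost $c$} for inner product on $\ell$ bits is a distribution over unions of at most $2^c$ rectangles in $\bits^\ell\times\bits^\ell$. It must cover $(u,w)$ with probability at least $2/3$ if $\ip uw$ is odd, and at most $1/3$ otherwise. To our knowledge, no lower bound of $\omega(\log\ell)$ on the cost is known for this or any other explicit function; see \cite{GPW}.

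\begin{proposition}\label{prop:am}
There is an absolute integer constant $C$ with the following property. If such a protocol of integer cost $c\ge1$ exists, then $\Est_0=\Omega(\eps^{-2}d\log N)$ for $k=2^{Cc}$, $d=4k$, $\eps=2^{-\ell/2-C}$ and $n\ge d/\eps^2$.
\end{proposition}

Suppose that $\Est_0=o(\eps^{-2}d\log N)$ whenever $r\to\infty$. Then $r$ is at most a constant $r_0$ for the parameters of the proposition. We may increase $c$ by a constant to ensure that $k>r_0$. This gives $2^{\ell/2}\le d^{r_0}$, and hence $c=\Omega(\ell)$.

\begin{proof}[Proof of Proposition \ref{prop:am}]
Put $v=\lfloor(k-1)/2\rfloor$ and $\eta=1/(16Q_0^2)$. Take the majority of $O(1)$ runs of the protocol and fix the randomness. This gives a union $\mathcal R$ of $2^{O(c)}\le v$ rectangles that errs on at most an $\eta$ fraction of the pairs.

Use the database of Lemma \ref{lem:embed} with $Q=Q_0$, but with the following address columns. For each rectangle $U\times V$, one column is 0 exactly in the rows with $w\in V$. For each $i\in[v]$, one column is 0 exactly in the rows with second index $i$.

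Let $T'$ consist of payload column $j$ and the columns $i$ with $s_i=0$. Let $T$ consist of $T'$ and the columns of the rectangles with $u\in U$. Pad both to $k$ items. A row of type $(w,i)$ that contains $T'$ also contains $T$ exactly when $(u,w)\notin\mathcal R$. So $2f_T-f_{T'}$ equals the right side of \eqref{eq:query} with $Z$ replaced by $Z'$, where $Z'$ is defined using the sign $-1$ on $\mathcal R$ and $+1$ elsewhere.

For large $C$, the decoding in Lemma \ref{lem:embed} estimates $Z'$ with average coordinate error at most $1/2$. The coordinates of $Z-Z'$ have average variance at most $4\eta Q_0^2=1/4$. Adding the known vector $\E[Z-Z']$ therefore gives an estimate of $Z$ with expected average error at most 1. Lemma \ref{lem:decode} yields $\Est_0=\Omega(2^\ell vd)=\Omega(d^2/\eps^2)$, and $\log N\le d$.
\end{proof}

\section{Conclusion}
For databases with enough rows, the size of indicator sketches is now known up to an absolute constant for all $k\le d/2$. The size of estimator sketches is known up to a constant whenever $k$ is fixed or $1/\eps$ is polynomial in $d$. Both results cover For-All sketches and For-Each sketches with any failure probability up to $1/3$.

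The case that we leave open is estimation with unbounded $k$ and superpolynomial $1/\eps$. There, for $\rho\ge N^{\Omega(1)}$, the best possible For-All sketch is smaller than a sample by a factor between $2^{\Omega(r^2/k)}$ and $2^{O(r)}$. It would also be useful to find efficient versions of our sketches, whose encoders examine all $N$ itemsets.

\appendix
\section{Proof of Lemma \ref{lem:count}}\label{app:count}
Put $p=k/(2d)$. We show that each family $F=\bigcup_{i\le m}\binom{x_i}k$ can be encoded in $O\big(\frac mp\log(2+pN/m)\big)$ bits. We may assume that $3m/p<N$, since $N$ bits always suffice.

For a family $U$ of $k$-itemsets and a set $y\subseteq[d]$, let $\nu_U(y)$ be the number of members of $U$ contained in $y$. For $T\in U$, define
\[
\Phi(U,T)=\sum_{T\subseteq y\subseteq[d]}\frac{p^{|y|-k}}{\nu_U(y)^2}.
\]

\paragraph{Counting the rows that contain a given itemset.}
We claim that for $T\in U$ and $t\ge1$,
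\begin{equation}\label{eq:shallow}
\log\big|\{x\supseteq T:\nu_U(x)=t\}\big|\le\frac1p\Big(\log\Phi(U,T)+2\log(1+pt)\Big).
\end{equation}
Assume that this collection is nonempty, and let $X$ be a uniform member of it. Let $R\supseteq T$ contain each element of $[d]\setminus T$ with probability $p$, independently of the others and of $X$. Write $X_i$ for the indicator of $i\in X$. The chain rule gives Shearer's inequality in the form
\[
\ent(X\cap R\mid R)\ge\sum_{i\notin T}p\,\ent(X_i\mid X_1,\dots,X_{i-1})=p\,\ent(X).
\]
For each fixed $R$, apply Gibbs' inequality with the weights $\nu_U(y)^{-2}$ on the sets $T\subseteq y\subseteq R$. Then average over $R$ and use Jensen's inequality. This gives
\[
\ent(X\cap R\mid R)\le\log\E\sum_{T\subseteq y\subseteq R}\nu_U(y)^{-2}+2\log\E\,\nu_U(X\cap R).
\]
The first expectation equals $\Phi(U,T)$. Every member of $U$ other than $T$ has an element outside $T$, so it lies in $R$ with probability at most $p$. The second expectation is thus at most $1+pt$, which proves \eqref{eq:shallow}.

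\paragraph{A randomized scan of $F$.}
Fix an ordering of the $k$-itemsets, and start with $U$ equal to the family of all of them. While $U\cap F$ is nonempty, \emph{visit} its first member $T$ and toss a coin that lands heads with probability $p$.
\begin{itemize}
\item On tails, delete $T$ from $U$.
\item On heads, choose a row $x_i\supseteq T$ and delete all $k$-subsets of $x_i$ from $U$.
\end{itemize}
Itemsets are visited in increasing order, and at the end exactly the members of $F$ have been deleted. No row is chosen twice, so there are at most $m$ heads. The expected number of visits is therefore at most $m/p$.

Next we sum $\Phi(U,T)$ over the visits, evaluating it just before each toss. Fix a set $y$. Each visit to an itemset $T\subseteq y$ decreases $\nu_U(y)$, so the values of $\nu_U(y)$ at these visits are distinct positive integers. Their inverse squares sum to less than 2. Using $\binom d{k+j}\le N(d/k)^j$, we find that in every run
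\[
\sum_{\text{visits}}\Phi(U,T)\le2\sum_{j\ge0}\binom d{k+j}p^j\le2N\sum_{j\ge0}2^{-j}=4N.
\]
Each toss is independent of the past, so the sum over the visits with heads has expectation at most $4pN$. By Markov's inequality, there is a run with at most $3m/p$ visits in which $\sum_{\text{heads}}\Phi(U,T)\le12pN$. Fix such a run.

\paragraph{The encoding.}
We first record the set of visited itemsets and the coin tosses. This takes $O\big(\frac mp\log(2+pN/m)\big)$ bits. Then, for each head in turn, with chosen row $x$, we record $t=\nu_U(x)$ in a prefix-free code of length $O(\log(1+t))$. We follow it with the index of $x$ in the collection counted in \eqref{eq:shallow}. The decoder can replay the run from this information, so it knows $U$ and $T$ at every step and recovers $F$.

Since $\log(1+t)\le\frac1p\log(1+pt)$, each head costs
\[
O\Big(\frac1p\Big(\log\big(1+\Phi(U,T)\big)+\log(1+pt)\Big)\Big)
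\]
bits. There are at most $m$ heads. Their values of $\Phi$ sum to at most $12pN$. Their values of $t$ sum to at most $N$, because $t$ is the number of itemsets deleted at that step. By concavity of the logarithm, the heads together cost $O\big(\frac mp\log(2+pN/m)\big)$ bits. \qed

\end{document}
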